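\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\tr{\mathrm{tr}}
\def\R{\mathbb R}
\def\div{{\rm div}}
\def\e{\varepsilon}
\def\dg{\dot\gamma}

\begin{document}

\title[A short proof of the sharp first eigenvalue bound]{A short proof of the sharp lower bound for the first eigenvalue on Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Wang--Xia lower bound for the first nonzero Neumann eigenvalue of the Finsler-Laplacian, for all values of the curvature and dimension parameters, allowing non-reversible metrics and weakly convex boundaries. The proof applies the second variation of length along a single geodesic, selected by a two-point maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

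On a compact Riemannian manifold, the first nonzero eigenvalue $\lambda_1$ of the Laplacian is bounded below in terms of the dimension $n$, the diameter $d$ and a lower bound $K$ for the Ricci curvature. For $K>0$, Lichnerowicz \cite{Lic} found the bound $\frac{nK}{n-1}$. For $K=0$, Zhong-Yang \cite{ZY} refined the gradient estimates of Li-Yau \cite{LY} and reached the optimal bound $\frac{\pi^2}{d^2}$, which Payne-Weinberger \cite{PW} had obtained for convex Euclidean domains. Kr\"oger \cite{Kr}, Chen-Wang \cite{CW} and Bakry-Qian \cite{BQ} showed that these are instances of one comparison with a one-dimensional eigenvalue problem.

On a Finsler manifold the Laplacian is nonlinear, its eigenfunctions need not be $C^2$ at critical points, and the distance need not be symmetric. Wang-Xia \cite{WX} proved that the comparison nevertheless holds, with the weighted Ricci curvature $Ric_N$ of Ohta \cite{Oh} in place of the Ricci curvature. The purpose of this paper is to give a simpler proof of their theorem, which reads as follows.

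\begin{theorem}[\cite{WX}]\label{main}
Let $(M^n,F,m)$ be a compact connected Finsler measure space of diameter $d$ whose boundary is empty or convex. Suppose that $Ric_N\geq K$, where $K\in\R$, $N\in[n,\infty]$ and $N>1$. Let $\lambda_1$ be the first nonzero eigenvalue of the problem
\begin{equation}\label{eigen}
-\Delta_m u=\lambda_1u\ \hbox{ in }M,\qquad \nabla u\in T(\partial M)\ \hbox{ on }\partial M.
\end{equation}
Then
$$\lambda_1\geq\lambda_1(K,N,d),$$
where $\lambda_1(K,N,d)$ is the first nonzero Neumann eigenvalue of the operator $v\mapsto -v''+Tv'$ on $(-\frac d2,\frac d2)$, and
\begin{equation}\label{T}
T(t)=\begin{cases}
\sqrt{(N-1)K}\,\tan\Big(\sqrt{\tfrac{K}{N-1}}\,t\Big), & K>0,\ N<\infty,\\[1mm]
-\sqrt{-(N-1)K}\,\tanh\Big(\sqrt{\tfrac{-K}{N-1}}\,t\Big), & K<0,\ N<\infty,\\[1mm]
0, & K=0,\ N<\infty,\\
Kt, & N=\infty.
\end{cases}
\end{equation}
\end{theorem}

The terminology is recalled in Section 2. For $K>0$ and $N<\infty$, the statement presupposes the Bonnet-Myers bound $d\leq\pi\sqrt{(N-1)/K}$ (see \cite{Oh}). We include the case of equality, in which $T$ is singular at the endpoints.

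The variational form of Theorem \ref{main} is a Poincar\'e inequality.

\begin{theorem}[\cite{WX}]\label{poincare}
Let $(M,F,m)$ be as in Theorem \ref{main}. Every $u\in W^{1,2}(M)$, with mean value $\bar u$, satisfies
$$\int_M F^2(\nabla u)\,dm\geq\lambda_1(K,N,d)\int_M(u-\bar u)^2\,dm.$$
\end{theorem}

The proof in \cite{WX} follows \cite{BQ}. It uses a refinement of the Bochner formula of Ohta-Sturm \cite{OS}, a gradient comparison theorem, a comparison of maxima based on volume growth, and an analysis of the one-dimensional models on non-symmetric intervals. Another approach to such estimates is needle decomposition \cite{Kl,CM,Oh2}, which rests on $L^1$ optimal transport and disintegration of measures. We need none of these tools.

Our proof uses the two-point method of Andrews-Clutterbuck \cite{AC}, who obtained the Riemannian theorem from a modulus of continuity estimate for the heat equation; see \cite{AN,LTW} for weighted Riemannian manifolds. The second-order variations in Theorem \ref{comparison} and the comparison function in Lemma \ref{model} are taken from \cite{AC}. Following Ni \cite{Ni}, Zhang-Wang \cite{ZW} gave an elliptic version, in which one maximizes a difference quotient of the eigenfunction. A maximum on the diagonal is then a separate case, treated with third derivatives. Both \cite{AC} and \cite{ZW} use strict convexity of the boundary. Andrews-Xiong \cite{AX} applied two-point functions to gradient estimates on Finsler manifolds of nonnegative weighted Ricci curvature. To our knowledge, Theorem \ref{main} has not been proved by this method before.

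We maximize
$$u(y)-u(x)-2\varphi\big(\tfrac12d_F(x,y)\big)$$
over $M\times M$, where $\varphi$ solves the one-dimensional equation. Three observations keep the argument short.
\begin{itemize}
\item[(1)] At a maximum with $x\neq y$, the gradients of $u$ at $x$ and $y$ are the same positive multiple of the velocity of the geodesic from $x$ to $y$. Hence critical points do not occur, the geodesic is never reversed, and the Laplacian and the second variation have the same reference vector.
\item[(2)] We scale $\varphi$ to be slightly too small to be a modulus of continuity for $u$. The maximum is then positive, so there is no diagonal case. This takes the place of the time variable in \cite{AC}.
\item[(3)] We perturb $u$ by a small multiple of a defining function of $\partial M$, a device familiar from viscosity solutions (cf.\ \cite{LW}). The monotonicity of the Legendre transform then excludes maxima on the boundary, so weak convexity suffices.
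\end{itemize}
Besides textbook Finsler geometry and the one-dimensional maximum principle, the only input is the elliptic regularity of $u$, which is also used in \cite{WX}.

Section 2 collects the necessary facts from Finsler geometry. In Section 3 we prove the two-point comparison theorem and deduce Theorems \ref{main} and \ref{poincare}.

\section{Preliminaries on Finsler geometry}

General references for this section are \cite{BCS} and \cite{Sh}.

\subsection{Finsler structure and Chern connection}

A \textit{Finsler structure} is a function $F:TM\to[0,\infty)$, smooth off the zero section and positively homogeneous of degree one, such that the fiberwise Hessian $g_V$ of $\frac12F^2$ is positive definite at each $V\neq0$. A \textit{Finsler measure space} carries in addition a smooth positive measure $m$. The length of a curve $\sigma$ is $L(\sigma)=\int F(\dot\sigma)\,dt$. The \textit{distance} $d_F(x,y)$ is the infimum of the lengths of curves in $M$ from $x$ to $y$, and the \textit{diameter} is $d=\sup d_F$.

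We write $D^V$ for the covariant derivative of the \textit{Chern connection} with reference vector $V\neq0$. Both $g_V$ and $D^V$ are unchanged when $V$ is multiplied by a positive number. Geodesics satisfy $D^{\dg}_{\dg}\dg=0$, and $D^{\dg}$-parallel transport along a geodesic preserves $g_{\dg}$.

\subsection{Hessian and Finsler-Laplacian}

Let $F^*$ be the dual norm of $F$. The \textit{Legendre transform} $l(V)=g_V(V,\cdot)$, $l(0)=0$, is a bijection from $T_xM$ to $T_x^*M$ with $F^*(l(V))=F(V)$. For $\xi\neq0$ and $F(W)=1$,
\begin{equation}\label{CS}
\xi(W)\leq F^*(\xi),\quad\hbox{with equality only if } l^{-1}(\xi)=F^*(\xi)W.
\end{equation}
Since $l^{-1}$ is the differential of the strictly convex function $\frac12F^{*2}$,
\begin{equation}\label{monotone}
(\xi-\zeta)\big(l^{-1}(\xi)-l^{-1}(\zeta)\big)>0\quad\hbox{for }\xi\neq\zeta.
\end{equation}

The \textit{gradient} of $u$ is $\nabla u=l^{-1}(Du)$, so that $Du(\nabla u)=F^2(\nabla u)$. The \textit{Finsler-Laplacian} is $\Delta_mu=\div_m(\nabla u)$, in general in the weak sense. On the set $M_u=\{Du\neq0\}$ it has the local form
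\begin{equation}\label{local}
\Delta_mu=a^{ij}(x,Du)\,\partial_i\partial_ju+b(x,Du),
\end{equation}
with coefficients that are smooth off the zero section. The \textit{Hessian} on $M_u$ is $\nabla^2u(X,Y)=g_{\nabla u}(D^{\nabla u}_X\nabla u,Y)$. Along any curve $c$ in $M_u$,
\begin{equation}\label{chain}
(u\circ c)''=\nabla^2u(\dot c,\dot c)+g_{\nabla u}\big(\nabla u,D^{\nabla u}_{\dot c}\dot c\big).
\end{equation}

For $V\neq0$, let $\eta$ be the geodesic with $\dot\eta(0)=V$ and write $dm=e^{-\Psi(t)}d{\rm vol}_{g_{\dot\eta}}$ at $\eta(t)$. The \textit{$S$-curvature} $S(V)=\Psi'(0)$ is positively homogeneous of degree one. On $M_u$ we have (see \cite[Lemma 3.3]{WuX})
\begin{equation}\label{trace}
\Delta_mu=\tr_{g_{\nabla u}}\nabla^2u-S(\nabla u).
\end{equation}

\subsection{Finsler manifolds with boundary}

If $\partial M\neq\emptyset$, we extend $F$ to a closed manifold $\widetilde M$ containing $M$, for instance the double of $M$. No curvature condition is imposed outside $M$. Fix $\rho\in C^\infty(\widetilde M)$ with $M=\{\rho\geq0\}$, $\partial M=\{\rho=0\}$ and $D\rho\neq0$ on $\partial M$. If $\partial M=\emptyset$, we put $\rho=0$. The boundary condition in \eqref{eigen} says that $D\rho(\nabla u)=0$ on $\partial M$.

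Let $\nu$ be the outward unit normal, so that $g_\nu(\nu,\cdot)=-\alpha D\rho$ with $\alpha>0$. The boundary is \textit{convex} if the normal curvature $\Lambda_\nu(V)=g_\nu(\nu,D^{\dot c}_{\dot c}\dot c(0))$ is nonpositive for all nonzero $V\in T(\partial M)$, where $c$ is the geodesic of $\partial M$ with $\dot c(0)=V$. Put $H(V)=(\rho\circ\eta)''(0)$, where $\eta$ is the geodesic of $\widetilde M$ with $\dot\eta(0)=V$. Differentiating $\rho\circ c=0$ twice gives $\Lambda_\nu(V)=\alpha H(V)$. Thus convexity means that $H\leq0$ on $T(\partial M)$.

Convexity enters only through the following known fact, due to Bartolo-Caponio-Germinario-S\'anchez \cite{BCGS}. We include a proof, based on their differential inequality \eqref{ode}.

\begin{lemma}\label{geodesic}
Let $M$ be compact, with empty or convex boundary. For distinct $x,y\in M$ there is a geodesic in $M$ from $x$ to $y$ of length $d_F(x,y)$. If $x,y\notin\partial M$, it does not meet $\partial M$.
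\end{lemma}

\begin{proof}
If $\partial M=\emptyset$, this is the Hopf-Rinow theorem. Otherwise, consider the map $V\mapsto(\rho,D\rho(V))\in\R^2$ on the compact unit sphere bundle of $\widetilde M$. It is a submersion along its zero set, and the smooth function $H$ is nonpositive on that set. Hence $H(V)\leq C(|\rho|+|D\rho(V)|)$ for all unit vectors $V$. Along any unit speed geodesic $\eta$ of $\widetilde M$, the function $h=\rho\circ\eta$ therefore satisfies
\begin{equation}\label{ode}
h''\leq C(|h|+|h'|),
\end{equation}
that is, $h''+b_1h'+b_0h\leq0$ with $|b_0|,|b_1|\leq C$. The one-dimensional maximum principle \cite[Chapter 1]{PrW} gives:
\begin{itemize}
\item[(a)] if $h\geq0$ at both ends of an interval shorter than a constant depending only on $C$, then $h\geq0$ on that interval;
\item[(b)] if $h\geq0$ on an interval and $h$ vanishes at an interior point, then $h\equiv0$ on that interval.
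\end{itemize}
By (a), short geodesics of $\widetilde M$ with endpoints in $M$ lie in $M$. A shortest curve in $M$ from $x$ to $y$ exists by compactness. It is thus locally minimizing in $\widetilde M$, and so it is a geodesic. The last assertion follows from (b).
\end{proof}

\subsection{Weighted Ricci curvature}

Let $\gamma$ be a unit speed geodesic, and let $E_1,\dots,E_{n-1},E_n=\dg$ be a parallel $g_{\dg}$-orthonormal frame along it. With $R^{\dg}$ the Chern curvature, the \textit{Ricci curvature} is $Ric(\dg)=\sum_{i<n}g_{\dg}(R^{\dg}(E_i,\dg)\dg,E_i)$. Writing $S=S(\dg(t))$, the \textit{weighted Ricci curvature} of \cite{Oh} is
$$Ric_N(\dg)=Ric(\dg)+S'-\frac{S^2}{N-n}.$$
The last term is omitted if $N=\infty$. If $N=n$, the fraction is read as $0$ where $S=0$ and as $+\infty$ elsewhere. The condition $Ric_N\geq K$ is imposed on all unit vectors. For $N=n$ it forces $S\equiv0$.

\subsection{Second variation formula}

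Let $\sigma_s$ be a smooth variation of a unit speed geodesic $\gamma:[-r,r]\to M$, and suppose that $U=\partial_s\sigma_s$ is $g_{\dg}$-orthogonal to $\dg$ at $s=0$. Then $\frac{d}{ds}L(\sigma_s)=0$ at $s=0$, and (see \cite[Chapter 5]{BCS})
\begin{equation}\label{second}
\frac{d^2}{ds^2}\Big|_{s=0}L(\sigma_s)=I(U)+\Big[g_{\dg}\big(\dg,D^{\dg}_UU\big)\Big]_{-r}^{r},
\end{equation}
where
$$I(U)=\int_{-r}^r\Big\{g_{\dg}\big(D^{\dg}_{\dg}U,D^{\dg}_{\dg}U\big)-g_{\dg}\big(R^{\dg}(U,\dg)\dg,U\big)\Big\}\,dt.$$

\section{Proof of Theorem \ref{main}}

As in \cite{WX}, we use the standard regularity of a weak solution $u$ of \eqref{eigen}: it belongs to $C^{1}(M)$ and is smooth on $M_u$, boundary points included. See \cite{GS}, and \cite{Lie} for $C^{1,\alpha}$ regularity up to the boundary. Near a point of $M_u$, the equation is smooth and uniformly elliptic and the boundary condition is smooth and oblique, so Schauder theory applies.

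The function $T$ in \eqref{T} is odd and satisfies
\begin{equation}\label{riccati}
T'=K+\frac{T^2}{N-1},
\end{equation}
where the last term is $0$ if $N=\infty$. All the geometry is contained in the following comparison theorem, which does not involve the eigenvalue equation.

\begin{theorem}\label{comparison}
Let $(M,F,m)$ be as in Theorem \ref{main}, and assume that $T$ is finite on $[-\frac d2,\frac d2]$. Let $\varphi\in C^\infty([0,\frac d2])$ satisfy $\varphi'>0$, and let $u_+,u_-\in C^1(M)$ satisfy
\begin{equation}\label{inout}
D\rho(\nabla u_+)>0>D\rho(\nabla u_-)\quad\hbox{on }\partial M.
\end{equation}
Suppose that
$$Z(x,y)=u_+(y)-u_-(x)-2\varphi\big(\tfrac12d_F(x,y)\big)$$
attains its maximum over $M\times M$ at $(x_0,y_0)$, and that $r=\frac12d_F(x_0,y_0)>0$. Then:
\begin{itemize}
\item[(i)] $x_0,y_0\notin\partial M$, and $F(\nabla u_-(x_0))=F(\nabla u_+(y_0))=\varphi'(r)$;
\item[(ii)] if $u_-$ is smooth near $x_0$ and $u_+$ is smooth near $y_0$, then
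$$\Delta_mu_+(y_0)-\Delta_mu_-(x_0)\leq2(\varphi''-T\varphi')(r).$$
\end{itemize}
\end{theorem}

\begin{proof}
Put $p=\varphi'(r)$, and extend $\varphi$ smoothly and increasingly beyond $\frac d2$. Let $\gamma:[-r,r]\to M$ be a unit speed minimal geodesic from $x_0$ to $y_0$, as in Lemma \ref{geodesic}. For a piecewise smooth curve $\sigma$ in $M$ from $x$ to $y$, set
$$\mathcal Z(\sigma)=u_+(y)-u_-(x)-2\varphi\big(\tfrac12L(\sigma)\big).$$
Then $\mathcal Z(\sigma)\leq Z(x,y)\leq Z(x_0,y_0)=\mathcal Z(\gamma)$. So $\gamma$ maximizes $\mathcal Z$, and we never need to differentiate $d_F$.

\medskip
\noindent{\bf Step 1.} \textit{First variation.}
Let $V=\nabla u_+(y_0)$. Removing the final piece of length $s$ from $\gamma$ changes $\mathcal Z$ by $s\,[\,p-Du_+(\dg(r))\,]+o(s)$. Hence $Du_+(\dg(r))\geq p$. By \eqref{inout}, we can also prolong $\gamma$ within $M$ by an arc leaving $y_0$ with velocity $V$. After time $s$ this changes $\mathcal Z$ by $s\,[F^2(V)-pF(V)]+o(s)$. Hence $F(V)\leq p$. Altogether,
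$$p\leq Du_+(\dg(r))\leq F^*(Du_+(y_0))=F(V)\leq p,$$
and \eqref{CS} gives $V=p\,\dg(r)$.

At $x_0$ we remove an initial piece of $\gamma$, or precede $\gamma$ by an arc arriving with velocity $\nabla u_-(x_0)$, which \eqref{inout} again permits. This gives $Du_-(\dg(-r))\geq p\geq F(\nabla u_-(x_0))$. Thus
\begin{equation}\label{align}
\nabla u_-(x_0)=p\,\dg(-r),\qquad\nabla u_+(y_0)=p\,\dg(r).
\end{equation}
Since $\rho\circ\gamma\geq0$, we would have $D\rho(\dg(r))\leq0$ if $y_0\in\partial M$, and $D\rho(\dg(-r))\geq0$ if $x_0\in\partial M$. Either contradicts \eqref{inout} and \eqref{align}. This proves (i).

\medskip
\noindent{\bf Step 2.} \textit{Second variation.}
By (i) and Lemma \ref{geodesic}, $\gamma$ lies in the interior of $M$ and can be varied freely. By \eqref{align}, we may use $\dg$ as the reference vector in \eqref{chain} and \eqref{trace} at both ends. Let $E_1,\dots,E_n=\dg$ be a parallel $g_{\dg}$-orthonormal frame, and put
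$$B_i=\nabla^2u_+(E_i,E_i)(y_0)-\nabla^2u_-(E_i,E_i)(x_0).$$
Extend $\gamma$ slightly as a geodesic. The second derivative of $\mathcal Z(\gamma|_{[-r-s,r+s]})$ at $s=0$ is nonpositive, so
\begin{equation}\label{long}
B_n\leq2\varphi''(r).
\end{equation}
Next let $f$ be a smooth function on $[-r,r]$ with $f(\pm r)=1$. For $i<n$, take a variation $\sigma_s$ of $\gamma$ with variation field $U=fE_i$. By \eqref{chain}, \eqref{align} and \eqref{second},
\begin{align*}
0\geq\frac{d^2}{ds^2}\Big|_{s=0}\mathcal Z(\sigma_s)
&=B_i+p\Big[g_{\dg}\big(\dg,D^{\dg}_UU\big)\Big]_{-r}^r-p\,\frac{d^2}{ds^2}\Big|_{s=0}L(\sigma_s)\\
&=B_i-p\,I(fE_i).
\end{align*}
We sum over $i<n$, add \eqref{long}, and use \eqref{trace}. With $S=S(\dg(t))$, the result is
\begin{equation}\label{sum}
\begin{split}
\Delta_mu_+(y_0)-\Delta_mu_-(x_0)\leq{}&2\varphi''(r)-p\,\big[S\big]_{-r}^r\\
&+p\int_{-r}^r\big\{(n-1)f'^2-f^2Ric(\dg)\big\}\,dt.
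\end{split}
\end{equation}

\medskip
\noindent{\bf Step 3.} \textit{Choice of $f$.}
Put $a=-T/(N-1)$, with $a=0$ if $N=\infty$, and let $f$ solve $f'=af$, $f(r)=1$. As $a$ is odd, $f(-r)=1$ too. For $n<N<\infty$, \eqref{riccati} yields
\begin{align*}
&\big(f^2(S-T)\big)'-\big\{(n-1)f'^2-f^2Ric(\dg)\big\}\\
&\qquad=f^2\big\{Ric(\dg)+S'-K+2aS+(N-n)a^2\big\}\\
&\qquad=f^2\Big\{Ric_N(\dg)-K+\frac{(S+(N-n)a)^2}{N-n}\Big\}\geq0.
\end{align*}
For $N=n$ we have $S\equiv0$, and for $N=\infty$ we have $a\equiv0$. In both cases the left-hand side equals $f^2\{Ric_N(\dg)-K\}\geq0$. The integral in \eqref{sum} is therefore at most
$$\big[f^2(S-T)\big]_{-r}^r=\big[S\big]_{-r}^r-2T(r),$$
and (ii) follows.
\end{proof}

From the one-dimensional model we need only an increasing solution. Let $J(t)=\exp(-\int_0^tT)$. Then $\lambda_1(K,N,d)$ is the infimum of $\int v'^2J/\int v^2J$ over nonzero functions on $(-\frac d2,\frac d2)$ with $\int vJ=0$. Since $J$ is even, odd functions are admissible, and so
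\begin{equation}\label{rayleigh}
\int_0^{d/2}v'^2J\,dt\geq\lambda_1(K,N,d)\int_0^{d/2}v^2J\,dt
\end{equation}
for every Lipschitz function $v$ with $v(0)=0$.

\begin{lemma}\label{model}
Let $0<\mu<\lambda_1(K,N,d)$. There is $K'\leq K$ such that the function $T$ associated with $(K',N)$ is finite on $[-\frac d2,\frac d2]$ and the problem
\begin{equation}\label{phi}
\varphi''-T\varphi'=-\mu\varphi,\qquad\varphi(0)=0,\qquad\varphi'>0\ \hbox{ on }[0,\tfrac d2]
\end{equation}
has a smooth solution.
\end{lemma}

\begin{proof}
If $T$ is already finite on $[-\frac d2,\frac d2]$, take $K'=K$ and solve the equation with $\varphi(0)=0$, $\varphi'(0)=1$. Suppose that $\varphi'(t_0)=0$ for some $t_0\in(0,\frac d2]$, and put $v(t)=\varphi(\min\{t,t_0\})$. Since $(J\varphi')'=-\mu J\varphi$,
$$\int_0^{d/2}v'^2J\,dt=\mu\int_0^{t_0}\varphi^2J\,dt\leq\mu\int_0^{d/2}v^2J\,dt,$$
which contradicts \eqref{rayleigh}.

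In the remaining case $K>0$, $N<\infty$ and $d=\pi\sqrt{(N-1)/K}$. Taking $v=\sin(\pi t/d)$ in \eqref{rayleigh} gives $\lambda_1(K,N,d)\leq\frac{NK}{N-1}$. Hence $K'=\frac{N-1}{N}\mu$ is less than $K$, and $\varphi(t)=\sin\big(\sqrt{K'/(N-1)}\,t\big)$ solves \eqref{phi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be an eigenfunction for $\lambda_1>0$; it is not constant. Suppose that $\lambda_1<\mu<\lambda_1(K,N,d)$ for some $\mu$, and take $K'$, $T$ and $\varphi$ from Lemma \ref{model}. Note that $Ric_N\geq K'$. The number
$$A=\sup_{x\neq y}\frac{u(y)-u(x)}{2\varphi(\frac12d_F(x,y))}$$
is positive. It is finite because $u$ is Lipschitz and $\min\varphi'>0$. Multiplying $\varphi$ by a positive constant, we arrange that
\begin{equation}\label{scale}
1<A<\mu/\lambda_1.
\end{equation}
Since $A>1$,
$$\kappa=\max_{M\times M}\Big\{u(y)-u(x)-2\varphi\big(\tfrac12d_F(x,y)\big)\Big\}>0.$$

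For small $\e>0$, put $u_\pm=u\pm\e\rho$. On $\partial M$ we have $D\rho(\nabla u)=0$, and \eqref{monotone} applied to $Du_\pm$ and $Du$ gives $\pm D\rho(\nabla u_\pm)>0$. So \eqref{inout} holds. Let $(x_0,y_0)$ be a maximum point of the function $Z$ in Theorem \ref{comparison}. As $\rho\geq0$, we have $Z(x_0,y_0)\geq\kappa$, and therefore
\begin{equation}\label{gap}
u(y_0)-u(x_0)\geq\kappa-2\e\max_M\rho\geq\kappa/2.
\end{equation}
In particular $x_0\neq y_0$, and Theorem \ref{comparison} applies with $K'$ in place of $K$.

By part (i), for small $\e$ both points lie in the set $\{F(\nabla u)\geq\frac12\min\varphi'\}$. This is a compact subset of $M_u$ independent of $\e$. On it $u$ is smooth, and \eqref{local} gives $\Delta_mu_\pm=-\lambda_1u+O(\e)$ uniformly. Part (ii), \eqref{phi} and the definition of $A$ now yield
$$-\lambda_1\big(u(y_0)-u(x_0)\big)-C\e\leq-2\mu\varphi(r)\leq-\frac{\mu}{A}\big(u(y_0)-u(x_0)\big),$$
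with $C$ independent of $\e$. By \eqref{scale} and \eqref{gap},
$$0<\Big(\frac\mu A-\lambda_1\Big)\frac\kappa2\leq C\e.$$
Letting $\e\to0$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poincare}]
By the convexity of $F^{*2}$ and Rellich's theorem, $\int_MF^{*2}(Du)\,dm$ attains its minimum among the functions $u\in W^{1,2}(M)$ with $\int_Mu\,dm=0$ and $\int_Mu^2\,dm=1$. A minimizer is a weak Neumann eigenfunction, and its eigenvalue is the minimum value, which is positive. Theorem \ref{main} bounds this value below by $\lambda_1(K,N,d)$.
\end{proof}

\end{document}
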